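\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ovl}{\overline}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[A degree count for Bishop surfaces]{Bishop surfaces not algebraically
equivalent to their normal form: a proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Rond has shown that two biholomorphic germs of real algebraic surfaces in
$\C^2$ need not be algebraically equivalent. We give a one-page proof of his
theorem, which consists of one Euclidean division and one comparison of degrees.
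It also removes his assumption that the Bishop invariant is transcendental.
\end{abstract}

\maketitle

\section{Introduction}
Two germs $(M,0)$ and $(M',0)$ of real algebraic manifolds in $\C^n$ are
\emph{biholomorphically equivalent} when some germ of biholomorphism of
$(\C^n,0)$ carries one onto the other. They are \emph{algebraically equivalent}
when this germ can be chosen with components algebraic over the field of
rational functions. M. S. Baouendi, P. Ebenfelt and L. P. Rothschild asked
whether the two notions coincide \cite{BER}. They do for Levi non-degenerate
hypersurfaces, by a theorem of S. M. Webster \cite{We}, and further positive
results are surveyed in \cite{Mir}. In the other direction, G. Rond showed that
holomorphic maps between real algebraic manifolds cannot always be approximated
by algebraic ones \cite{Ro1}, and then that the two notions of equivalence are
different \cite{Ro2}.

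His examples are Bishop surfaces (see \cite{Bi} and the survey \cite{GS}).
Consider a germ of real analytic surface in $\C^2$ of the form
\begin{equation}\label{bishop}
w=z\ovl z+\g(z^2+\ovl z^2)+O(|z|^3),\qquad 0<\g<\tfrac12 .
\end{equation}
The number $\g$ is its \emph{Bishop invariant}. By the classical theorem of
J. K. Moser and S. M. Webster \cite[Theorem 1]{MW}, every such germ is
biholomorphically equivalent to the germ at $0$ of a real algebraic surface
\begin{equation}\label{normal}
w=z\ovl z+(\g+\e w^s)(z^2+\ovl z^2),\qquad \Im(w)=0,
\end{equation}
with $\e\in\{-1,0,1\}$ and $s$ a positive integer, called its \emph{normal
form}. We prove the following statement, which for transcendental $\g$ is
\cite[Theorem 1]{Ro2}.

\begin{thm}\label{main}
For every $\g\in\ ]0,\frac12[$, the germ at the origin of
$$M_\g:=\{(z,w)\in\C^2\mid w=|z|^2+\g(\ovl z^2+z^3\ovl z)\}$$
is biholomorphically equivalent, but not algebraically equivalent, to its normal
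form.
\end{thm}

The surfaces $M_\g$ come from \cite{MW}, where a dynamical argument shows that
for $\g>\frac12$ no biholomorphism sends $(M_\g,0)$ into a real hyperplane.
Rond reduces his theorem to that result. Using faithful flatness, a descent of
the field of coefficients and Eisenstein's theorem, he places a hypothetical
algebraic solution in a family and moves $\g$ beyond $\frac12$. This is why $\g$
has to be transcendental in \cite{Ro2}.

Our proof keeps $\g$ fixed, and needs neither these tools nor any result on the
case $\g>\frac12$. We show that an algebraic function which is real on $M_\g$ is
constant. Its minimal polynomial gives rise to two polynomials, the first of
which divides the second. Their degrees make this impossible for a nonconstant
function, because the equation of $M_\g$ has degree $3$ in $z$ and only $2$ in
$\ovl z$. The existence of the normal form \eqref{normal} is the only result we
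quote. As in \cite{Ro2}, it provides the biholomorphic equivalence.

Two ideas are borrowed. That of looking only at the equation $\Im(w)=0$ of the
normal form is taken from \cite{MW} and \cite{Ro2}. That of viewing the
complexified surface as a double cover of the $(z,w)$-plane is due to Moser and
Webster. Remark \ref{henon} describes a related fact about H\'enon maps.

\section{Algebraic power series}
A convergent power series $\phi\in\C\{z,w\}$ is \emph{algebraic} if it is
algebraic over the field $\C(z,w)$. For a polynomial or a power series $f$, we
write $\ovl f$ for the one obtained by conjugating the coefficients of $f$. We
need one standard fact.

\begin{lem}\label{minimal}
Let $\phi\in\C\{z,w\}$ be algebraic. There is a nonzero $P\in\C[z,w,t]$ such
that, for every $A\in\C[z,w,t]$,
$$A(z,w,\phi(z,w))=0\iff P\text{ divides }A\text{ in }\C[z,w,t].$$
\end{lem}

\begin{proof}
Let $P$ be the minimal polynomial of $\phi$ over $\C(z,w)$, rescaled so that its
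coefficients lie in $\C[z,w]$ and have no common factor. Then $A$ vanishes at
$t=\phi$ exactly when $P$ divides $A$ in $\C(z,w)[t]$. By Gauss's lemma, the
quotient then lies in $\C[z,w,t]$.
\end{proof}

\begin{rem}\label{inverse}
The direction of an algebraic equivalence does not matter. Indeed, if a germ of
biholomorphism $(\phi_1,\phi_2)$ of $(\C^2,0)$ has an algebraic inverse, then
$z$ and $w$ are algebraic over $\C(\phi_1,\phi_2)$. So $\C(z,w,\phi_1,\phi_2)$
has transcendence degree $2$ over $\C$, and $\phi_1$, $\phi_2$ are algebraic.
\end{rem}

\section{Proof of the main theorem}
The map $(z,w)\mapsto(z,w+\g z^2)$ puts $M_\g$ in the form \eqref{bishop}, so
$(M_\g,0)$ is biholomorphically equivalent to its normal form \eqref{normal}.
The second component of any biholomorphism sending $(M_\g,0)$ to this normal
form is nonconstant, and is real on $M_\g$. Theorem \ref{main} therefore follows
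from the next lemma.

\begin{lem}\label{key}
Let $\g$ be a nonzero real number. If $\phi\in\C\{z,w\}$ is algebraic and takes
real values on $M_\g$ near the origin, then $\phi$ is constant.
\end{lem}

\begin{proof}
Let $P$ be given by Lemma \ref{minimal}. We introduce a new variable $u$, which
will play the role of $\ovl z$, and the polynomials
\begin{align*}
q(z,u)&:=\g u^2+(z+\g z^3)u,\\
G(z,u,t)&:=P(z,q(z,u),t),\\
H(z,u,t)&:=\ovl P(u,q(u,z),t)=\ovl G(u,z,t).
\end{align*}

\emph{Step 1: complexification.} On $M_\g$ we have $w=q(z,\ovl z)$ and
$\ovl w=q(\ovl z,z)$. Since $\phi$ is real there, the equality
$$\phi(z,q(z,u))=\ovl\phi(u,q(u,z))$$
holds for small $z$ and $u=\ovl z$. Both sides are holomorphic, so it holds for
all $(z,u)$ near $0$. As $\ovl P(z,w,\ovl\phi(z,w))$ vanishes identically, we
get
\begin{equation}\label{vanishing}
H\bigl(z,u,\phi(z,q(z,u))\bigr)=0\quad\text{for all $(z,u)$ near $0$.}
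\end{equation}

\emph{Step 2: $G$ divides $H$.} As a polynomial in $u$, $q(z,u)-w$ has degree
$2$, and its leading coefficient is the nonzero constant $\g$. Euclidean
division thus gives polynomials $A$, $B$ and $Q$ such that
\begin{equation}\label{division}
H(z,u,t)=A(z,w,t)+uB(z,w,t)+\bigl(q(z,u)-w\bigr)Q(z,w,u,t).
\end{equation}
Take $(z,w)$ close to $0$ with $(z+\g z^3)^2+4\g w\neq0$. The equation
$q(z,u)=w$ then has two distinct roots $u_1$ and $u_2$. Both are close to $0$,
since for $z=w=0$ the equation reads $\g u^2=0$. Evaluating \eqref{division} at
$u=u_i$, $t=\phi(z,w)$ and using \eqref{vanishing}, we find
$$A(z,w,\phi(z,w))+u_i\,B(z,w,\phi(z,w))=0\qquad\text{for } i=1,2.$$
Hence $A(z,w,\phi(z,w))=B(z,w,\phi(z,w))=0$ for these $(z,w)$, and by continuity
for all $(z,w)$ near $0$. By Lemma \ref{minimal}, $P$ divides $A$ and $B$.
Substituting $w=q(z,u)$ in \eqref{division}, we conclude that $G$ divides $H$ in
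$\C[z,u,t]$.

\smallskip
\emph{Step 3: degrees in $z$.} Write
$$P=\sum_{j,k}c_{j,k}(t)\,z^jw^k,\qquad d:=\max\{j+3k\mid c_{j,k}\neq0\}.$$
As a polynomial in $z$, $q(z,u)$ has leading term $\g uz^3$. So
$\deg_zG\leq d$, and the coefficient of $z^d$ in $G$ is
$$\sum_{j+3k=d}c_{j,k}(t)\,\g^ku^k .$$
This sum is not zero, because its terms involve distinct powers of $u$.
Therefore $\deg_zG=d$. In particular $G\neq0$, and so $H\neq0$.

On the other hand, $H=\sum_{j,k}\ovl c_{j,k}(t)\,u^jq(u,z)^k$. Here $q(u,z)$ has
degree $2$ in $z$, and $k\leq d/3$ in every nonzero term. Since $G$ divides $H$,
we obtain
$$d=\deg_zG\leq\deg_zH\leq\tfrac23\,d .$$
Thus $d=0$, that is, $P=c_{0,0}(t)$. The values of $\phi$ lie among the finitely
many roots of this nonzero polynomial, so $\phi$ is constant.
\end{proof}

\begin{rem}\label{henon}
The exchange of the two roots in Step 2 is the Moser--Webster involution
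$(z,u)\mapsto(z,-u-z/\g-z^3)$. Composing it with $(z,u)\mapsto(u,z)$ gives a
cubic H\'enon map, and E. Bedford and J. Smillie showed that H\'enon maps have
no invariant algebraic curve \cite{BS}. This fact suggested Lemma \ref{key},
although the proof does not use it.
\end{rem}

\begin{thebibliography}{BER00}

\bibitem[BER00]{BER} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Local
geometric properties of real submanifolds in complex space, \emph{Bull. Amer.
Math. Soc. (N.S.)} \textbf{37} (2000), 309--336.

\bibitem[BS91]{BS} E. Bedford, J. Smillie, Polynomial diffeomorphisms of
$\C^2$: currents, equilibrium measure and hyperbolicity, \emph{Invent. Math.}
\textbf{103} (1991), 69--99.

\bibitem[Bi65]{Bi} E. Bishop, Differentiable manifolds in complex Euclidean
space, \emph{Duke Math. J.} \textbf{32} (1965), 1--21.

\bibitem[GS26]{GS} X. Gong, L. Stolovitch, A survey on normal forms of real
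submanifolds with CR singularity, arXiv:2605.13157.

\bibitem[Mi14]{Mir} N. Mir, Artin's approximation theorems and Cauchy--Riemann
geometry, \emph{Methods Appl. Anal.} \textbf{21} (2014), 481--502.

\bibitem[MW83]{MW} J. K. Moser, S. M. Webster, Normal forms for real surfaces in
$\C^2$ near complex tangents and hyperbolic surface transformations, \emph{Acta
Math.} \textbf{150} (1983), 255--296.

\bibitem[Ro19]{Ro1} G. Rond, Transcendental holomorphic maps between real
algebraic manifolds in a complex space, arXiv:1905.06222.

\bibitem[Ro25]{Ro2} G. Rond, Real algebraic surfaces biholomorphically
equivalent but not algebraically equivalent, arXiv:2503.08957.

\bibitem[We77]{We} S. M. Webster, On the mapping problem for algebraic real
hypersurfaces, \emph{Invent. Math.} \textbf{43} (1977), 53--68.

\end{thebibliography}
\end{document}
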